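\documentclass[12pt]{amsart}

\usepackage{amssymb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newtheorem{hyp}[equation]{Hypotheses}

\begin{document}

\title[Strongly regular graphs and holomorphic groups]{Strongly Regular Edge-transitive Graphs and Holomorphic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris, Praeger and Spiga used the Classification of Finite Simple Groups to prove that a holomorphic simple group cannot act vertex- and edge-transitively on a connected strongly regular graph. We give a short proof that does not use the Classification and that also excludes compound holomorphic groups. The deepest result required is Burnside's $p^aq^b$ theorem.
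\end{abstract}

\maketitle

\section{Introduction}

Normal quotients reduce many questions about edge-transitive graphs to questions about quasiprimitive permutation groups. Morris, Praeger and Spiga \cite{MPS} carried out this reduction for strongly regular graphs. Their main theorem is that one of the eight types of quasiprimitive group, the holomorphic simple type, does not occur. This paper gives an elementary proof of that theorem.

All graphs and groups here are finite. A $k$-regular graph on $n$ vertices is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common neighbours when they are adjacent, and $\mu$ when they are not. As in \cite{MPS}, complete graphs are allowed, and a \emph{ve-srg} is a strongly regular graph that is vertex- and edge-transitive.

\begin{defn}\label{def:hol}
Let $T$ be a group, let $\Inn T\le H\le\Aut T$, and let $G=T\rtimes H$ be the group of permutations $x\mapsto t\,h(x)$ of $T$, where $t\in T$ and $h\in H$. The permutation group $G$ is \emph{holomorphic simple} if $T$ is nonabelian and simple. It is \emph{compound holomorphic} if $T$ is a minimal normal subgroup of $G$ that is neither abelian nor simple.
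\end{defn}

The theorem in question \cite[Corollary 5.13]{MPS} says that a vertex- and edge-transitive group of automorphisms of a connected ve-srg is never holomorphic simple. The proof in \cite{MPS} bounds from above the order of the centraliser of a neighbour of the identity. It then goes through the Classification of Finite Simple Groups, using the orders of outer automorphism groups, lower bounds for centralisers in groups of Lie type, and separate arguments for several small groups. We know of no other proof in the literature. A related theorem, excluding both holomorphic types for point-primitive, line-transitive generalised quadrangles, is due to Bamberg, Popiel and Praeger \cite{BPP}.

Our argument treats all groups $T$ at once. Assume that $0<\mu<k$, and let $w$ be the denominator of $\mu/k$ in lowest terms. We show that
\begin{enumerate}
\item every Sylow subgroup of $T$ has order congruent to $1$ modulo $w$;
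\item there are two positive integers, with sum divisible by $w$ and less than $w^2$, such that for every prime $q$ with at most one exception, the order of a Sylow $q$-subgroup divides one of them;
\item these two facts allow $|T|$ at most two prime divisors.
\end{enumerate}

In Section 2 we prove (1) by counting. The count of edges used there is the analogue of a well-known lemma on the subdegrees of flag-transitive designs (see Davies \cite{Davies}). Common divisors of $k$ and $n-1$, of which $w$ is one, are also central to the proof in \cite{MPS}.

In Section 3 we obtain (2) from the character of $T$ on an eigenspace of the graph. Using the integrality of this character is a standard method. It was applied to generalised quadrangles by Benson \cite{Benson}, to strongly regular graphs by De Winter, Kamischke and Wang \cite{DKW}, and to partial difference sets in nonabelian groups in \cite{NS,ST}.

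In Section 4 we prove (3), and deduce the theorem of Morris, Praeger and Spiga together with its compound analogue (see Corollary~\ref{noHS}). No result of \cite{MPS} is assumed. Apart from the first properties of characters and of Sylow subgroups, we use only Burnside's theorem that a group whose order has at most two prime divisors is soluble \cite[Theorem 3.10]{Isaacs}.

\section{Orbits of a vertex stabiliser}

The following setting is common to all of our lemmas. The group $T$ need not be simple.

\begin{hyp}\label{hyps}
Let $T$ be a nontrivial group and let $G=T\rtimes H$, with $\Inn T\le H\le\Aut T$, act on $T$ as in Definition~\ref{def:hol}. Let $\Gamma$ be a connected strongly regular graph with vertex set $T$ and parameters $(n,k,\lambda,\mu)$, and suppose that $G\le\Aut(\Gamma)$ is edge-transitive. Let $S$ be the set of neighbours of the identity $1$, and let $K$ be the permutation group generated by $H$ and the inversion map $x\mapsto x^{-1}$.
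\end{hyp}

Since left multiplications are automorphisms of $\Gamma$, vertices $x$ and $y$ are adjacent exactly when $x^{-1}y\in S$. The set $S$ is closed under inversion because $\Gamma$ is undirected, and under conjugation because $\Inn T\le H$. Our first lemma is essentially \cite[Lemma 5.3]{MPS}, with the inversion map added so that there is only one orbit to consider.

\begin{lem}\label{connection}
Under Hypotheses~\ref{hyps}, $K$ is a group of automorphisms of $\Gamma$ that fixes $1$ and is transitive on $S$. Moreover, there is a prime $p$ such that, for every prime $q\ne p$, the Sylow $q$-subgroups of $T$ are disjoint from $S$.
\end{lem}

\begin{proof}
The element $xy^{-1}$ is conjugate to $(x^{-1}y)^{-1}$, so inversion preserves adjacency. Thus $K\le\Aut(\Gamma)$, and clearly $K$ fixes $1$.

Given $s,s'\in S$, some element $x\mapsto t\,h(x)$ of $G$ takes $\{1,s\}$ to $\{1,s'\}$. Either $t=1$ and $h(s)=s'$, or $t=s'$ and $h(s)^{-1}=s'$. Hence $K$ is transitive on $S$. It follows that all elements of $S$ have the same order, and we may take $p$ to be any prime dividing this order.
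\end{proof}

Whenever $0<\mu<k$, we write
\begin{equation}\label{defw}
\frac{\mu}{k}=\frac{m}{w},\qquad\text{where } 0<m<w \text{ and }\gcd(m,w)=1.
\end{equation}

\begin{lem}\label{congruence}
Under Hypotheses~\ref{hyps}, if $0<\mu<k$, then $w$ is coprime to $n$, and $|Q|\equiv1\pmod w$ for every Sylow subgroup $Q$ of $T$.
\end{lem}

\begin{proof}
We first show that $w$ divides the length of every $K$-orbit $O$ in $T\setminus\{1\}$. If $O=S$, then this holds because $|O|=k$. Otherwise $O$ is disjoint from $S$, so every vertex of $O$ has $\mu$ neighbours in $S$. By Lemma~\ref{connection}, all vertices of $S$ have the same number $e$ of neighbours in $O$. Counting the edges between $O$ and $S$ gives $\mu|O|=ke$, that is, $m|O|=we$. So $w$ divides $|O|$. Summing over the orbits shows that $w$ divides $n-1$, and so $w$ is coprime to $n$.

Now let $Q$ be a Sylow $q$-subgroup, let $N$ be the number of Sylow $q$-subgroups of $T$, and let $\nu(x)$ be the number of these that contain $x$. The function $\nu$ is constant on $K$-orbits, so
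$$
N(|Q|-1)=\sum_{x\ne1}\nu(x)\equiv0\pmod w.
$$
As $N$ divides $n$, it is coprime to $w$, and the result follows.
\end{proof}

\section{Eigenvalues and Sylow subgroups}

Throughout this section we assume Hypotheses~\ref{hyps}, with $0<\mu<k$. Let $A$ be the adjacency matrix of $\Gamma$ and $J$ the all-ones matrix. Let $\theta>\tau$ be the roots of $X^2-(\lambda-\mu)X-(k-\mu)$, and put $\delta=\theta-\tau$. Strong regularity says that $A^2=kI+\lambda A+\mu(J-I-A)$, or equivalently that $(A-\theta I)(A-\tau I)=\mu J$. Applying this to the all-ones vector gives the second of the familiar relations
\begin{equation}\label{relations}
\theta\tau=\mu-k,\qquad (k-\theta)(k-\tau)=n\mu .
\end{equation}
In particular, $\tau<0<\theta<k$.

\begin{lem}\label{integers}
If $Q$ is a nontrivial subgroup of $T$ that is disjoint from $S$, then $(k-\tau)/\delta$, $n/\delta$ and $|T:Q|\,\tau/\delta$ are integers.
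\end{lem}

\begin{proof}
Put $b=(k-\tau)/\delta$ and
$$
E=\frac1\delta(A-\tau I)-\frac bnJ .
$$
The matrix $E$ annihilates the all-ones vector. On the orthogonal complement of that vector, $J$ vanishes and every eigenvalue of $A$ is $\theta$ or $\tau$. Hence $E$ is the orthogonal projection onto the $\theta$-eigenspace $W$ of $A$.

For $g\in T$, let $P_g$ be the permutation matrix of left multiplication by $g$. It commutes with $A$, so $T$ acts on $W$, with character $\chi(g)=\tr(P_gE)$. Now $\tr(P_gA)$ counts the vertices $x$ with $x^{-1}gx\in S$, so it is $n$ if $g\in S$ and $0$ otherwise. Also $\tr(P_gJ)=n$, and $\tr(P_g)=0$ for $g\neq1$. Therefore
$$
\chi(g)=\begin{cases}
-n\tau/\delta-b&\text{if } g=1,\\
n/\delta-b&\text{if } g\in S,\\
-b&\text{otherwise.}
\end{cases}
$$
The average of $\chi$ over $Q$ is the dimension of the subspace of $W$ fixed by $Q$. Since $Q$ is disjoint from $S$, this gives
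\begin{equation}\label{average}
-|T:Q|\,\tau/\delta-b\in\mathbb Z .
\end{equation}
As $\chi(1)$ is also an integer and $|T:Q|\ne n$, both $\tau/\delta$ and $b$ are rational. So is their sum $k/\delta$, and hence so is $\delta$. Thus the values of $\chi$ are rational algebraic integers, that is, integers. Evaluating $\chi$ on $Q\setminus\{1\}$ and on $S$ shows that $b$ and $n/\delta$ are integers, and then \eqref{average} completes the proof.
\end{proof}

We can now produce the two integers described in the Introduction. Put $c=w-m$. Then $0<c<w$, and $c=-w\theta\tau/k$ by \eqref{defw} and \eqref{relations}. Define
\begin{equation}\label{defuv}
u=\frac{w\theta(k-\tau)}{k\delta}=\frac{w\theta+c}{\delta},
\qquad
v=\frac{-w\tau(k-\theta)}{k\delta}=-\frac{w\tau+c}{\delta}.
\end{equation}
The first expression for each shows that $u$ and $v$ are positive, and the second shows that $u+v=w$.

\begin{lem}\label{divides}
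If $Q$ is a nontrivial Sylow $q$-subgroup of $T$ that is disjoint from $S$, then $u$ and $v$ are integers, and $|Q|$ divides $cu$ or $cv$.
\end{lem}

\begin{proof}
By \eqref{relations} we have $\theta(k-\tau)=k(k-\tau)-n\mu$, so
$$
u=w\cdot\frac{k-\tau}{\delta}-m\cdot\frac n\delta .
$$
By Lemma~\ref{integers}, $u$ is an integer, and hence so is $v=w-u$.

Let $j=|T:Q|$. By \eqref{defuv} and Lemma~\ref{integers}, the number $jc/\delta=-jv-w(j\tau/\delta)$ is an integer. Moreover,
$$
uv=\frac{-w\theta\tau}{k}\cdot\frac{w(k-\theta)(k-\tau)}{k}\cdot\frac1{\delta^2}=\frac{cmn}{\delta^2},
$$
and so $j^2cuv=mn\,(jc/\delta)^2$ is a multiple of $n$. Since $q$ does not divide $j$, it follows that $|Q|$ divides $cuv$. By Lemma~\ref{congruence}, $q$ does not divide $w=u+v$, so one of $u$ and $v$ is coprime to $q$. Thus $|Q|$ divides $cu$ or $cv$.
\end{proof}

\section{Holomorphic simple and compound holomorphic groups}

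We now compare the congruence from Section 2 with the divisibility from Section 3.

\begin{thm}\label{twoprimes}
Under Hypotheses~\ref{hyps}, if $0<\mu<k$, then $|T|$ has at most two prime divisors.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{connection}, $T$ has nontrivial Sylow subgroups $Q_1$ and $Q_2$, for different primes, that are both disjoint from $S$. By Lemma~\ref{congruence}, their orders are congruent to $1$ modulo $w$, and so are greater than $w$. By Lemma~\ref{divides}, each of these orders divides one of the positive integers $cu$ and $cv$, where
\begin{equation}\label{small}
cu+cv=cw<w^2 .
\end{equation}
They cannot divide the same one, since they are coprime and their product exceeds $w^2$. Hence
$$
cw=x|Q_1|+y|Q_2|
$$
for some positive integers $x$ and $y$. Reducing modulo $w$ shows that $w$ divides $x+y$. But then $cw>(x+y)w\ge w^2$, contradicting \eqref{small}.
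\end{proof}

\begin{rem}
The condition $\mu<k$ cannot be dropped. If $T$ is dihedral of order $2r$, with $r\ge3$ odd, and $S$ is its class of reflections, then Hypotheses~\ref{hyps} hold with $H=\Inn T$ and $\Gamma=K_{r,r}$.
\end{rem}

It remains to dispose of the degenerate values of $\mu$. For $\mu=k$ we argue as in \cite{MPS}, by considering the vertices that have the same neighbours as the identity.

\begin{cor}\label{noHS}
If a group $G$ of automorphisms of a connected ve-srg $\Gamma$ is transitive on vertices and on edges, then $G$ is neither holomorphic simple nor compound holomorphic.
\end{cor}

\begin{proof}
Suppose that $G=T\rtimes H$ has one of these types, and identify the vertex set with $T$. Then Hypotheses~\ref{hyps} hold, and $T$ is a nonabelian minimal normal subgroup of $G$. In particular $T$ is not soluble, so by Burnside's theorem $|T|$ has at least three prime divisors.

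By Lemma~\ref{connection}, some nontrivial Sylow subgroup is disjoint from $S$, so there is a vertex $z\ne1$ that is not adjacent to $1$. Thus $\Gamma$ is connected and not complete, and so $0<\mu\le k$.

Suppose that $\mu=k$. Then $z$ and $1$ have the same neighbours, that is, $zS=S$. Hence $R=\{t\in T: tS=S\}$ is a nontrivial subgroup of $T$. It is invariant under $H$, which contains $\Inn T$, so it is normal in $G$. It contains no element $s$ of $S$, because $1\in sS$ and $1\notin S$. This contradicts the minimality of $T$.

Therefore $0<\mu<k$, and Theorem~\ref{twoprimes} gives a contradiction.
\end{proof}

\end{document}
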